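# Generic modular representations of $\mathrm{GL}_n$ distinguished by a Galois involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F/F_0$ be a quadratic extension of non-archimedean local fields of characteristic different from $2$ and of arbitrary residual characteristic $p$. For every $n$ and every prime $\ell\ne p$, we classify the generic irreducible $\ell$-modular representations of $\mathrm{GL}_n(F)$ that are distinguished by $\mathrm{GL}_n(F_0)$. This was known for supercuspidal representations, for cuspidal representations when $p\neq2$, and for $n=2$. For odd $\ell$, we also prove that every distinguished irreducible representation, generic or not, has a conjugate-orthogonal semisimple parameter.

## 1. Introduction

Let $\sigma$ be the non-trivial automorphism of $F/F_0$, and $\omega$ the associated quadratic character of $F_0^\times$. Put $G=G_n=\mathrm{GL}_n(F)$, $H=H_n=\mathrm{GL}_n(F_0)$ and $\nu=|\det|_F$. A smooth representation $\pi$ of $G$ is *distinguished* if $\mathrm{Hom}_H(\pi,1)\neq0$, and *$\omega$-distinguished* if $\mathrm{Hom}_H(\pi,\omega\circ\det)\ne0$. We write $\pi^*=(\pi^\sigma)^\vee$ and call $\pi$ *$\sigma$-selfdual* if $\pi^*\simeq\pi$.

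### Previous results

Over $\mathbb C$, the distinguished generic representations were classified by Matringe [Ma], building on [Ka, AKT, AR]. Over $\overline{\mathbb F}_\ell$, the following results are known.

* For $p\ne2$, Sécherre [Se] gave a type-theoretic distinction criterion for supercuspidal representations. He showed that a $\sigma$-selfdual supercuspidal representation is distinguished if $\ell=2$. If $\ell\neq 2$, it is either distinguished or $\omega$-distinguished, but not both.
* Cui, Lanard and Lu [CLL] extended this dichotomy to $p=2$, and treated $n=2$ for odd $\ell$. Liu and Lu [LL] treated the principal series for $n=\ell=2$.
* For $p\ne2$, Kurinczuk, Matringe and Sécherre [KMS1, KMS2] treated all cuspidal representations. For odd $\ell$, distinction is equivalent to having a distinguished lift to $\overline{\mathbb Q}_\ell$. For $\ell=2$, it is equivalent to $\sigma$-selfduality. Their proof uses $\sigma$-selfdual types, which require $p\ne2$.

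### New results

Let $\phi_\pi$ be the semisimple representation of the Weil group $W_F$ attached to an irreducible $\overline{\mathbb F}_\ell$-representation $\pi$. For $\rho$ cuspidal, let $o(\rho)$ be the number of distinct twists $\rho\nu^i$, $i\in\mathbb Z$. Put $e(\rho)=o(\rho)$ if $o(\rho)>1$, and $e(\rho)=\ell$ otherwise. For $1\le k<e(\rho)$, let $\mathrm{St}_k(\rho)$ be the generic constituent of $\rho\nu^{(1-k)/2}\times\dots\times\rho\nu^{(k-1)/2}$. Every generic irreducible representation is, uniquely up to order, a product

$$\pi=\Delta_1\times\dots\times\Delta_r,\qquad \Delta_i=\mathrm{St}_{k_i}(\rho_i),\quad k_i<e(\rho_i).\tag{1}$$

**Theorem A.** *Let $\ell$ be odd and $p\neq\ell$ arbitrary. Representations are over $\overline{\mathbb F}_\ell$.*

1. *For a cuspidal representation $\pi$, the following are equivalent:*
   * *(a) $\pi$ is distinguished;*
   * *(b) $\pi$ has a distinguished lift to $\overline{\mathbb Q}_\ell$;*
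   * *(c) $\phi_\pi$ is conjugate-orthogonal and, if $\pi$ is not supercuspidal, $\phi_\pi\nu^{1/2}$ is conjugate-symplectic.*
2. *Let $\rho$ be cuspidal and $\sigma$-selfdual, and let $1\le k<e(\rho)$.*
   * *If $k$ is odd, $\mathrm{St}_k(\rho)$ is distinguished if and only if $\rho$ is.*
   * *If $k$ is even, $\mathrm{St}_k(\rho)$ is distinguished if and only if $\rho$ is not distinguished or $\rho\nu^{1/2}$ is distinguished.*
3. *A generic irreducible representation (1) is distinguished if and only if it is $\sigma$-selfdual and every $\sigma$-selfdual factor occurring an odd number of times is distinguished.*

Since $\mathrm{St}_k(\rho)$ is $\sigma$-selfdual exactly when $\rho$ is, this is a complete classification.

**Theorem B.** *A generic irreducible $\overline{\mathbb F}_2$-representation of $G$ is distinguished if and only if it is $\sigma$-selfdual.*

**Theorem C.** *Let $\ell$ be odd, and let $\pi$ be any distinguished irreducible $\overline{\mathbb F}_\ell$-representation of $G$. Then $\phi_\pi$ is the semisimplified reduction of the semisimple parameter of a distinguished irreducible $\overline{\mathbb Q}_\ell$-representation. Moreover, $\phi_\pi$ is conjugate-orthogonal.*

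For non-supercuspidal $\pi$, Theorem A(1) is new when $p=2$. When $p$ is odd, the equivalence of (a) and (b) is the main theorem of [KMS2], which we do not use. To our knowledge, Theorems A(2), A(3), B and C are new for non-cuspidal representations with $n\geq3$, for every $p$.

The answer differs from the complex one. For example, [Se] gives $\sigma$-selfdual cuspidal representations $\rho$ that are neither distinguished nor $\omega$-distinguished. For these, $\mathrm{St}_k(\rho)$ is both distinguished and $\omega$-distinguished for every even $k<\ell$.

### Method and credit

We take the supercuspidal case as known and otherwise use no type theory. There are two obstructions to distinction.

The first is Theorem C. It extends the projective-envelope argument of [Se, CLL] by means of the integral Bernstein centre.

The second is the sign of a Rankin–Selberg $\gamma$-factor. Here we follow the strategy of Ok [Ok] and of [KMS2], where it is carried out over finite fields. Lemmas 3.2–3.4 allow us to carry it out directly over $F$. The same lemmas produce invariant forms on the representations $\mathrm{St}_k(\rho)$.

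## 2. Notation and quoted results

The coefficient field $R$ is $\overline{\mathbb F}_\ell$ or $\overline{\mathbb Q}_\ell$. Let $q$ and $q_0$ be the residual cardinalities of $F$ and $F_0$. Fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. This fixes $q^{1/2}$, and $\nu^{1/2}$ restricts on $H$ to $\nu_0=|\det|_{F_0}$. Class field theory is normalised so that $\nu_0$ is the cyclotomic character.

For a subgroup $X\subset G$, put $X^\sigma=X\cap H$. A subscript, as in $V_X$, denotes coinvariants. Let $P=P_n$ be the mirabolic subgroup and $N=N_n$ the upper unitriangular group. Fix a non-trivial character $\psi$ of $F$ that is trivial on $F_0$, and view it as a non-degenerate character of $N$. Then $\psi\circ\sigma=\psi^{-1}$, and $\psi$ is trivial on $N^\sigma$. We integrate against non-zero $R$-valued invariant measures [V1, I.2].

Fix $s\in W_{F_0}\setminus W_F$. A representation of $W_F$ has *sign* $\epsilon=\pm1$ if it carries a non-degenerate bilinear form $B$ with

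$$B(wx,sws^{-1}y)=B(x,y),\qquad B(y,x)=\epsilon B(x,s^2y).$$

Sign $+1$ is called conjugate-orthogonal and sign $-1$ conjugate-symplectic [GGP, §3]. In characteristic different from $2$, an irreducible $\sigma$-selfdual representation has exactly one sign. A semisimple $\sigma$-selfdual representation has sign $\epsilon$ if and only if each irreducible constituent of sign $-\epsilon$ has even multiplicity.

We use the following known results.

**(F1)** A distinguished irreducible representation is $\sigma$-selfdual, and its contragredient is distinguished. This holds for all $p$ [Se, Theorem 4.1].

**(F2)** A generic irreducible $\overline{\mathbb Q}_\ell$-representation is distinguished if and only if its Weil–Deligne parameter is conjugate-orthogonal. See [Ma] and [AP, Theorem 2.3], and see [AKMSS, Appendix A] and [Jo] in positive characteristic. In particular, $\mathrm{St}_k(\tilde\rho)$ is distinguished if and only if $\tilde\rho$ is $\omega^{k-1}$-distinguished. A conjugate-orthogonal parameter $\phi$ has $\varepsilon(1/2,\phi,\psi)=1$ [GGP, §5].

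**(F3)** [V1, V3, MS1, MS2] Integral cuspidal $\overline{\mathbb Q}_\ell$-representations have irreducible cuspidal reduction, and every cuspidal $\overline{\mathbb F}_\ell$-representation lifts. The map $\pi\mapsto\phi_\pi$ is additive in the supercuspidal support and matches supercuspidal representations bijectively with irreducible parameters. It commutes with reduction, twists, duality and $\sigma$.

If $\pi$ is cuspidal and not supercuspidal, then $\pi\nu\simeq\pi$, and its supercuspidal support has the form $\ell^a\sum_{i\bmod o(\rho)}\rho\nu^i$. If $\rho$ is supercuspidal and a lift of $\rho$ has exactly $t$ unramified self-twists, then $o(\rho)$ is the order of $q^t$ modulo $\ell$.

**(F4)** [V2; MS1, §§7–9; KM1, §2] For $k<e(\rho)$, the representation $\mathrm{St}_k(\rho)$ is the reduction of $\mathrm{St}_k(\tilde\rho)$, for any lift $\tilde\rho$. Its contragredient, Jacquet modules and derivatives are therefore given by the usual formulas.

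Write $L[a,b]=\mathrm{St}_{b-a+1}(\rho\nu^{(a+b)/2})$. Its non-zero Jacquet modules for maximal parabolic subgroups are the $L[c+1,b]\otimes L[a,c]$. It embeds in $L[c+1,b]\times L[a,c]$ and is a quotient of $L[a,c]\times L[c+1,b]$.

The product (1) is independent of the order of its factors, and their segments are pairwise unlinked. In particular, if the segments of $\Delta_i$ and $\Delta_j$, $i\ne j$, share a cuspidal representation $\rho$, then $o(\rho)>1$ and one segment is contained in the other.

**(F5)** For odd $\ell$, Theorem A(1) holds for supercuspidal representations [Se, §10; CLL, §3].

**(F6) The geometric lemma.** Let $\pi_i$ be finite-length representations of $G_{n_i}$. The space $\mathrm{Hom}_H(\pi_1\times\dots\times\pi_r,1)$ has a filtration indexed by the symmetric matrices $(n_{ij})$ of non-negative integers with row sums $n_i$. Each graded piece embeds in the space of linear forms on the normalised Jacquet module $\bigotimes_i r_{(n_{i1},\dots,n_{ir})}(\pi_i)$ that are invariant under $\{(g_{ij}):g_{ji}=\sigma(g_{ij})\}$.

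If this space is non-zero, the Jacquet module has an irreducible constituent $\bigotimes\pi_{ij}$ with $\pi_{ji}\simeq\pi_{ij}^*$ and every $\pi_{ii}$ distinguished. See [Ma, Of]. The proof uses only the filtration by $H$-orbits, Frobenius reciprocity and an identity of modulus characters, so it holds over $R$.

**(F7)** [KM1, §3 and §4.1] Rankin–Selberg $\gamma$-factors are defined over $R$ for representations of Whittaker type by the usual functional equation. They commute with reduction modulo $\ell$. They depend only on supercuspidal supports and are multiplicative in them. We write $\gamma(Y;\pi,\tau)$ for $\gamma(s,\pi\times\tau,\psi)$ in the variable $Y=q^{1/2-s}$.

**(F8)** Let $A$ be a noetherian $\mathbb Z_\ell[q^{1/2}]$-algebra. Over $A$, parabolic induction and Jacquet functors preserve admissibility and finite generation. If $V$ is a finitely generated smooth $A[G]$-module, the image $Z$ of the Bernstein centre in $\mathrm{End}(V)$ is a finitely generated $A$-algebra, and $V$ is admissible over $Z$ [DHKM, Theorem 1.2 and Corollary 1.5].

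For $w\in W_F$ and $1\le i\le n$, some element of the Bernstein centre over $\mathbb Z_\ell[q^{1/2}]$ acts on each irreducible $R$-representation $\pi$ by $\mathrm{tr}\bigwedge^i\phi_\pi(w)$ [HM; FS, §IX.7]. The statement over $\overline{\mathbb F}_\ell$ follows by reduction from the one over $\overline{\mathbb Q}_\ell$.

## 3. Invariant forms and the mirabolic subgroup

Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_\ell^{\mathrm{nr}}(q^{1/2})$ in $\overline{\mathbb Q}_\ell$. It is a henselian discrete valuation ring with residue field $\overline{\mathbb F}_\ell$.

A smooth $P$-module $V$ over an $\mathcal O$-algebra has the Bernstein–Zelevinsky filtration [BZ, MM]. Its graded pieces are $(\Phi^+)^{i-1}\Psi^+(V^{(i)})$ for $1\le i\le n$. Its smallest step is

$$V_{\mathrm{bot}}\simeq\mathcal K\otimes V_{N,\psi},\qquad \mathcal K=\operatorname{c-Ind}_N^P\psi,$$

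and $(V/V_{\mathrm{bot}})_{N,\psi}=0$. Replacing $\psi$ by $\psi^{-1}$ does not change $V_{\mathrm{bot}}$. The next lemma is well known over $\mathbb C$ [Ka].

**Lemma 3.1.** *For a smooth $G_{n-i}$-module $W$,*
$$\big((\Phi^+)^{i-1}\Psi^+W\big)_{P^\sigma}\simeq(W\nu^{1/2})_{H_{n-i}}.$$

*Proof.* For $i=1$ this is the definition of $\Psi^+$. Let $W'$ be a smooth $P_{n-1}$-module. Then $\Phi^+W'$ is the space of compactly supported sections of a sheaf on the non-zero row vectors $x\in F^{n-1}$. The unipotent radical $U\simeq F^{n-1}$ of $P$ acts on the stalk at $x$ by $u\mapsto\psi(xu)$.

This character is trivial on $U^\sigma$ exactly when $x\in F_0^{n-1}$. Such $x$ form a single $H_{n-1}$-orbit, so
$$(\Phi^+W')_{U^\sigma}=\operatorname{c-Ind}_{P_{n-1}^\sigma}^{H_{n-1}}(W'\nu_0).$$
Since $\nu_0$ is the modulus character of $P_{n-1}^\sigma$, we get $(\Phi^+W')_{P^\sigma}=W'_{P^\sigma_{n-1}}$. Now use induction on $i$. ∎

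For the rest of this section we work over $R$. By Lemma 3.1, the $P^\sigma$-invariant forms on $\mathcal K$ are the multiples of

$$\Lambda(f)=\int_{N_{n-1}^\sigma\backslash H_{n-1}}f(h)\,dh .$$

Call a $P^\sigma$-invariant linear map on $V$ *non-degenerate* if it is non-zero on $V_{\mathrm{bot}}$. Lemma 3.1 gives the following criterion, which applies in particular to cuspidal representations.

**(ND)** *If no $\pi^{(i)}\nu^{1/2}$ with $0<i<n$ is distinguished, then every non-zero $H$-invariant form on $\pi$ is non-degenerate.*

Let $N(j)\subset N$ be the compact open subgroup defined by $\mathrm{val}(u_{ab})\ge -j(b-a)$. These groups exhaust $N$. Put

$$e_jv=\frac1{\mathrm{vol}\,N(j)}\int_{N(j)}\psi(u)^{-1}uv\,du,\qquad c_j=\mathrm{vol}\big(N^\sigma\backslash N^\sigma N(j)\big)\in R^\times .$$

The next lemma is an algebraic form of the Fourier inversion relating $\Lambda$ to the Whittaker functional; compare [BP].

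**Lemma 3.2.** *Let $V$ be a smooth $R[P]$-module, and let $\lambda:V\to E$ be a $P^\sigma$-invariant linear map to a vector space. For each $v\in V$, the sequence $c_j\lambda(e_jv)$ is eventually constant. Its limit $\lambda^\natural(v)$ is $(N,\psi)$-equivariant in $v$. Moreover, $\lambda^\natural\ne0$ if and only if $\lambda$ is non-degenerate.*

*Proof.* We have
$$c_j\lambda(e_jv)=\int_{N^\sigma\backslash N^\sigma N(j)}\psi(u)^{-1}\lambda(uv)\,du.$$

First take $V=\mathcal K$ and $\lambda=\Lambda$. By additive Hilbert 90, $P^\sigma N=\{x\in P:\sigma(x)^{-1}x\in N\}$, which is closed. Hence
$$I(\varphi)=\int_{N^\sigma\backslash N}\psi(u)^{-1}\varphi(u)\,du$$
is a well-defined non-zero $(N,\psi)$-equivariant form on $X=C_c^\infty(P^\sigma\backslash P)$. It is therefore non-zero on $X_{\mathrm{bot}}$, which is a direct sum of copies of $\mathcal K$.

Choose a $P$-map $T:\mathcal K\to X$ with $I\circ T\neq0$. The form $f\mapsto T(f)(1)$ is non-zero and $P^\sigma$-invariant. After scaling, we thus have $T(f)(x)=\Lambda(xf)$. So $u\mapsto\Lambda(uf)$ has compact support on $N^\sigma\backslash N$, and $\Lambda^\natural=I\circ T$ exists and is non-zero.

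In general, the restriction of $\lambda$ to $V_{\mathrm{bot}}$ is $\Lambda\otimes\beta$ for a linear map $\beta:V_{N,\psi}\to E$. Since $(V/V_{\mathrm{bot}})_{N,\psi}=0$, we have $e_{j_0}v\in V_{\mathrm{bot}}$ for some $j_0$. Also $e_jv=e_je_{j_0}v$ for $j\ge j_0$. So the sequence stabilises, and $\lambda^\natural\neq0$ if and only if $\beta\neq0$. Equivariance follows from $e_ju=\psi(u)e_j$ for $u\in N(j)$. ∎

If $\dim V_{N,\psi}=1$, it follows that **a non-degenerate form on $V$ is non-zero on every generic subrepresentation**. Indeed, such a subrepresentation surjects onto $V_{N,\psi}$, so $\lambda^\natural$ does not vanish on it.

**Lemma 3.3.** *If $\pi_1$ and $\pi_2$ carry non-degenerate invariant forms, so does $\pi_1\times\pi_2$.*

*Proof.* Let $\lambda_1,\lambda_2$ be the given forms. Realise $\pi_1\times\pi_2$ as induced from $\pi_2\otimes\pi_1$ along a lower block triangular parabolic subgroup $Q$. Let $U$ be the opposite unipotent radical. Since $\delta_Q^{1/2}=\delta_{Q^\sigma}$ on $Q^\sigma$, the form
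$$\lambda(\varphi)=\int_{Q^\sigma\backslash H}(\lambda_2\otimes\lambda_1)(\varphi(h))\,dh$$
is well defined and $H$-invariant. If $\varphi$ is supported in $QU$, it is given by integration over $U^\sigma$.

Choose $v_i$ with $\lambda_i^\natural(v_i)\neq0$, and a compact open subgroup $U_0\subset U\cap\ker\psi$. Let $\varphi$ be supported in $QU_0$ and equal to $v_2\otimes v_1$ on $U_0$. Put $U(j)=U\cap N(j)$. For large $j$, the function $e_j\varphi$ is supported in $QU(j)$, and
$$(e_j\varphi)(u)=[U(j):U_0]^{-1}\,\psi(u)\;e_jv_2\otimes e_jv_1\qquad(u\in U(j)).$$
Since $\psi$ is trivial on $U^\sigma$, the value $\lambda(e_j\varphi)$ is a non-zero multiple of $\lambda_2(e_jv_2)\lambda_1(e_jv_1)$. This is non-zero for large $j$. ∎

**Lemma 3.4.** *Let $\tau$ be a representation of $G$ with $\dim\tau_{N,\psi}=1$ that carries a non-degenerate $H$-invariant form. Let $f\in\operatorname{c-Ind}_N^G\psi^{-1}$ satisfy*
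$$\int_{N^\sigma\backslash H}f(hg)\,dh=0\qquad\text{for all }g\in G.$$
*Then $\int_{N\backslash G}fW=0$ for every $W$ in the Whittaker model $\mathcal W(\tau,\psi)$. The same holds with $\psi$ and $\psi^{-1}$ exchanged.*

*Proof.* Write $f(g)=\int_N\psi(u)\xi(ug)\,du$ with $\xi\in C_c^\infty(G)$. Let $P$ act on $C_c^\infty(G)$ by left translation. The averaging map
$$S:C_c^\infty(G)\to C_c^\infty(H\backslash G),\qquad S(\xi)(g)=\int_H\xi(hg)\,dh,$$
is $P^\sigma$-invariant. By Lemma 3.2, the sequence of functions $c_jS(e_j\xi)$ is eventually constant. Since $NH$ is closed in $G$, its limit at $g$ is
$$\int_{N^\sigma\backslash N}\psi(u)^{-1}\int_H\xi(u^{-1}hg)\,dh\,du=\int_{N^\sigma\backslash H}f(hg)\,dh=0 .$$
Thus $S(e_j\xi)=0$ for large $j$.

Let $\lambda$ be the given form, and let $x\in\tau$. For large $j$,
$$\lambda(e_j\tau(\xi)x)=\int_{H\backslash G}S(e_j\xi)(g)\,\lambda(gx)\,dg=0 .$$
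So $\lambda^\natural(\tau(\xi)x)=0$. Now $\lambda^\natural$ is a non-zero Whittaker functional, so the functions $W_x(g)=\lambda^\natural(gx)$ make up $\mathcal W(\tau,\psi)$. Finally,
$$\lambda^\natural(\tau(\xi)x)=\int_G\xi W_x=\int_{N\backslash G}fW_x. \qquad ∎$$

### Proof of Theorem B

Necessity is (F1). Let $\ell=2$, and let $\pi$ be generic, irreducible and $\sigma$-selfdual. There is a non-degenerate bilinear form $B$ on $\pi$ with $B(gv,\sigma(g)v')=B(v,v')$. By Schur's lemma, $B(v',v)=cB(v,v')$ with $c^2=1$, so $B$ is symmetric. In characteristic $2$, the map
$$v\longmapsto B(v,v)^{1/2}$$
is then linear. It is $H$-invariant, and it remains to show that it is non-zero.

The restriction of $B$ to $\pi_{\mathrm{bot}}\times\pi$ gives a non-zero $P$-map $\pi^\sigma\to\mathcal K^\vee=\mathrm{Ind}_N^P\psi^{-1}$. Such a map comes from a Whittaker functional. Hence, on $\pi_{\mathrm{bot}}=\mathcal K$, the form $B$ is a non-zero multiple of
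$$(f,f')\longmapsto\int_{N\backslash P}f(x)f'(\sigma(x))\,dx.$$
Take a small $\sigma$-stable open pro-$p$ subgroup $K\subset P$. Let $f$ be supported on $NK$, with $f(uk)=\psi(u)$. Then $B(f,f)\neq0$. ∎

**From now on, $\ell$ is odd.**

## 4. Finiteness and the proof of Theorem C

Over $\mathbb C$, finiteness results like the following appear in [AAG].

**Proposition 4.1.** *Let $A$ be a noetherian $\mathcal O$-algebra, and let $V$ be an admissible, finitely generated $A[G_n]$-module. Then $V_{H_n}$ is a finitely generated $A$-module.*

*Proof.* The module $V_H$ is a quotient of $V_{P^\sigma}$. By Lemma 3.1 and induction on $n$, it suffices to show that each $V^{(i)}$, $1\le i\le n$, is admissible and finitely generated. We have $V^{(i)}=M_{N_i,\psi}$ with $M=r_{(n-i,i)}(V)$. By (F8), $M$ is admissible and is generated by $M^{K'\times K}$ for some principal congruence subgroups $K'\subset G_{n-i}$ and $K\subset G_i$.

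By the Iwasawa decomposition of $G_i$, the module $V^{(i)}$ is spanned by the images of the $aM^K$, with $a\in G_i$ diagonal. The image is zero unless $\psi$ is trivial on $a(K\cap N_i)a^{-1}$. The remaining $a$ form a set $a_0T^+$, where $T^+$ is defined by $|a_1|\le\dots\le|a_i|$.

Let $a\in T^+$ and $v\in M^K$. The vector $av$ is fixed by the lower triangular part of $K$. Its average $v'$ over $K\cap N_i$ therefore lies in $M^K$. The vectors $a_0av$ and $a_0v'$ have the same image in $V^{(i)}$.

Thus $V^{(i)}$ is a quotient of the admissible $G_{n-i}$-module $a_0M^K$, so it is admissible. It is generated by its $K'$-fixed vectors, so it is finitely generated. ∎

**Corollary 4.2.**

1. *If an integral irreducible $\overline{\mathbb Q}_\ell$-representation is distinguished and has irreducible reduction, then its reduction is distinguished.*
2. *Let $\Delta=\mathrm{St}_k(\rho)$, over $\overline{\mathbb Q}_\ell$ or, with $k<e(\rho)$, over $\overline{\mathbb F}_\ell$. Then $\Delta\times\Delta^*$ is distinguished.*

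For cuspidal representations, (1) is [KM2, Theorem 3.4].

*Proof.* Let $L$ be an admissible, finitely generated $\mathcal O[G]$-lattice in a distinguished representation. Then $L_H$ is a non-zero finitely generated $\mathcal O$-module, so $(L\otimes\overline{\mathbb F}_\ell)_H\ne0$. This proves (1).

For (2) over $\overline{\mathbb Q}_\ell$, let $\chi$ be the universal unramified character, with values in $A=\overline{\mathbb Q}_\ell[X^{\pm1}]$. Put $V=\Delta\chi\times\Delta^*\chi^{-1}$. All but finitely many specialisations of $V$ are irreducible and generic, hence distinguished by (F2). The support of the finitely generated module $V_H$ is closed, so every specialisation is distinguished.

Over $\overline{\mathbb F}_\ell$, lift $\Delta$ to $\tilde\Delta$ by (F4). Apply the first paragraph to the lattice induced from lattices in $\tilde\Delta$ and $\tilde\Delta^*$. ∎

The next lemma is the classical argument for reducing invariant bilinear forms.

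**Lemma 4.3.** *If an integral $\overline{\mathbb Q}_\ell$-representation of $W_F$ has sign $\epsilon$, so does its semisimplified reduction.*

*Proof.* Realise the representation and its form $B$ over $\mathrm{Frac}\,\mathcal O$. Let $\varpi$ be a uniformiser of $\mathcal O$. Choose a stable lattice $L$ that is maximal subject to $B(L,L)\subset\mathcal O$. Its left and right duals coincide because $s^2\in W_F$. Call this dual $L^\#$.

Let $a$ be minimal with $\varpi^aL^\#\subset L$. If $a\ge2$, then $L+\varpi^{a-1}L^\#$ contradicts maximality. So $\varpi L^\#\subset L\subset L^\#$. The forms $B$ and $\varpi B$ induce non-degenerate forms of sign $\epsilon$ on $L/\varpi L^\#$ and $L^\#/L$ respectively.

It remains to see that semisimplification preserves the sign. Let $V$ have sign $\epsilon$, and let $U\subset V$ be irreducible. Either $V=U\oplus U^\perp$, or $U\subset U^\perp$. In the second case, $V$ has the same semisimplification as $(U\oplus U^*)\oplus U^\perp/U$, and $U\oplus U^*$ has both signs. In both cases we conclude by induction on the dimension. ∎

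### Proof of Theorem C

Choose an open pro-$p$ subgroup $K$ with $\pi^K\neq0$. Then $V=\mathcal O[G/K]$ surjects onto $\pi$. Let $Z$ be the image of the Bernstein centre in $\mathrm{End}(V)$. It acts on $\pi$ by a character $\bar x:Z\to\overline{\mathbb F}_\ell$.

By (F8) and Proposition 4.1, $M=V_H$ is a finitely generated $Z$-module. It is also the free $\mathcal O$-module on $H\backslash G/K$. Hence $Z'=Z/\mathrm{Ann}(M)$ is flat and of finite type over $\mathcal O$. Since $M$ surjects onto $\pi_H\ne0$, the character $\bar x$ factors through $Z'$.

A flat scheme of finite type over a henselian discrete valuation ring has a finite flat quasi-section through each closed point of its special fibre. So $\bar x$ lifts to $x:Z'\to\overline{\mathbb Z}_\ell$. As $M$ is finitely generated and faithful over $Z'$, we have $M\otimes_{Z,x}\overline{\mathbb Q}_\ell\neq0$.

Thus $V\otimes_{Z,x}\overline{\mathbb Q}_\ell$ is distinguished. It is admissible and finitely generated, hence of finite length. It therefore has a distinguished irreducible constituent $\tilde\pi$, on which the centre acts by $x$.

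By (F8), the characteristic polynomials of $\phi_{\tilde\pi}$ are integral and reduce to those of $\phi_\pi$. So $\phi_{\tilde\pi}$ is integral and, by the Brauer–Nesbitt theorem, its semisimplified reduction is $\phi_\pi$.

Finally, $\tilde\pi$ is a quotient of a product of cuspidal representations. By (F6), these can be grouped into pairs $\{\tilde\rho,\tilde\rho^*\}$ and distinguished singletons. By (F2), $\phi_{\tilde\pi}$ is conjugate-orthogonal. Lemma 4.3 completes the proof. ∎

## 5. The $\gamma$-factor obstruction

**Proposition 5.1.** *Let $\rho$ be a distinguished supercuspidal $\overline{\mathbb F}_\ell$-representation of $G_d$. Let $\pi$ be a representation of $G_n$ of one of the following kinds:*

* *(i) $\pi=\mathrm{St}_2(\rho)$, with $o(\rho)>2$;*
* *(ii) $\pi$ is cuspidal and not supercuspidal, and $\rho\nu^{1/2}$ lies in its supercuspidal support.*

*Then $\pi$ is not distinguished.*

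*Proof.* Suppose that $\lambda\ne0$ is an $H$-invariant form on $\pi$. The group $F^\times/F_0^\times$ has infinitely many characters of $p$-power order. Choose one, $\chi$, such that $\chi^{-1}$ is not an unramified twist of $\rho$. Consider the representations
$$\tau_1=\chi^{\times(n-1-d)}\times\rho^\vee,\qquad \tau_2=\chi^{\times(n-1)}$$
of $G_{n-1}$. Both carry non-degenerate invariant forms, by (F1), (ND) and Lemma 3.3.

**Step 1. We show that $\gamma(1;\pi,\tau_1)=\gamma(1;\pi,\tau_2)$.**

Let $\iota(g)={}^tg^{-1}$, and let $w_n$ be the antidiagonal permutation matrix. The representation $\pi\circ\iota\simeq\pi^\vee$ acts on the same space as $\pi$, and $\lambda$ is $H$-invariant for it too. Put
$$V_1=\pi_{\mathrm{bot}},\qquad V_2=(\pi\circ\iota)_{\mathrm{bot}}.$$
Both spaces are stable under $G_{n-1}$.

By (ND), $\lambda$ is non-zero on each of them. Indeed, in case (i) the only intermediate derivative of $\pi$ is $\rho\nu^{1/2}$, and $\rho\nu$ is not $\sigma$-selfdual. The same applies to $\pi^\vee$.

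For $v\in\pi$ with Whittaker function $W_v$, define functions on $G_{n-1}$ by
$$f_v(g)=W_v\begin{pmatrix}g&\\&1\end{pmatrix},\qquad f'_v(g)=W_v\left(w_n\begin{pmatrix}w_{n-1}g&\\&1\end{pmatrix}\right).$$
The map $v\mapsto f_v$ is a $G_{n-1}$-isomorphism from $V_1$ to $\operatorname{c-Ind}_{N_{n-1}}^{G_{n-1}}\psi$. The Whittaker function of $v$ for $(\pi\circ\iota,\psi^{-1})$ is $g\mapsto W_v(w_n\iota(g))$. After the change of variable $g\mapsto w_{n-1}\iota(g)$, we see that $v\mapsto f'_v$ is a $G_{n-1}$-isomorphism from $V_2$ to the same space.

By the uniqueness of $\Lambda$, there are $a,a'\in\overline{\mathbb F}_\ell^\times$ with
$$\lambda(v)=a\Lambda(f_v)\quad(v\in V_1),\qquad \lambda(v)=a'\Lambda(f'_v)\quad(v\in V_2).$$
For $v\in V_1\cap V_2$, the form $\Lambda$ therefore kills every $G_{n-1}$-translate of $af_v-a'f'_v$.

Let $\tau$ be $\tau_1$ or $\tau_2$, and let $W\in\mathcal W(\tau,\psi^{-1})$. Lemma 3.4, applied to $G_{n-1}$, gives
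$$a\int f_vW=a'\int f'_vW,$$
with integrals over $N_{n-1}\backslash G_{n-1}$. The central character of $\tau$ is trivial at $-1$, so the functional equation reads
$$\int f'_v(g)W(g)Y^{\mathrm{val}\det g}\,dg=\gamma(Y;\pi,\tau)\int f_v(g)W(g)Y^{\mathrm{val}\det g}\,dg .$$
Both integrals are Laurent polynomials. It follows that $\gamma(1;\pi,\tau)=a/a'$, provided that $\int f_vW\ne0$ for some $v\in V_1\cap V_2$ and some $W$.

To check this, note that these integrals define a non-zero $G_{n-1}$-map $V_1\to\tau^\vee$. In case (ii) we have $V_1=V_2=\pi$, and we are done.

In case (i), suppose that the map kills $V_1\cap V_2$. Then a non-zero subrepresentation $\Sigma$ of $\tau^\vee$ is a subquotient of $\pi/V_2$. We have
$$(\pi\circ\iota)/V_2=(\Phi^+)^{d-1}\Psi^+(\rho^\vee\nu^{1/2}).$$
By induction in stages, its restriction to $G_{n-1}$ is $\rho^\vee\nu\times\operatorname{c-Ind}_{N_{d-1}}^{G_{d-1}}\psi^{-1}$. Hence $\pi/V_2\simeq\Gamma\times\rho\nu^{-1}$ for a smooth representation $\Gamma$ of $G_{d-1}$.

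Since $\rho$ is cuspidal, the Jacquet module $r_{(d-1,d)}(\pi/V_2)$ is $\Gamma\otimes\rho\nu^{-1}$. So $r_{(d-1,d)}(\Sigma)$ is $\rho\nu^{-1}$-isotypic as a $G_d$-module. Frobenius reciprocity for $\Sigma\subset\tau^\vee$ now embeds $\rho\nu^{-1}$ in $\rho$ or in $(\chi^{-1})^{\times d}$. Both are impossible. This completes Step 1.

**Step 2. We show that $\gamma(1;\pi,\chi)=1$ and $\gamma(1;\pi,\rho^\vee)=-1$.**

Put $o=o(\rho)$ and $\alpha_i=\rho\nu^{i-1/2}$, so that $\alpha_i^*=\alpha_{1-i}$. The supercuspidal support of $\pi$ is $\alpha_0+\alpha_1$ in case (i). In case (ii) it is $m\sum_{i\bmod o}\alpha_i$, with $m$ odd.

Let $\beta\in\{\chi,\rho^\vee\}$. Since $\psi\circ\sigma=\psi^{-1}$ and $\beta^*\simeq\beta$, we have
$$\gamma(Y;\alpha_i^*,\beta)=\gamma(Y^{-1};\alpha_i,\beta)^{-1}.$$
Therefore
$$\big(\gamma(Y;\alpha_i,\beta)\,\gamma(Y;\alpha_{1-i},\beta)\big)\big|_{Y=1}=(-1)^{\mathrm{ord}_{Y=1}\gamma(Y;\alpha_i,\beta)}.\tag{2}$$

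By (F5), choose a distinguished lift $\tilde\rho$ of $\rho$. Let $t$ be its number of unramified self-twists. Then $u=q^{-t}\in\overline{\mathbb F}_\ell^\times$ has order $o$. Let $\tilde\chi$ and $\theta$ be the Teichmüller lifts of the $\overline{\mathbb F}_\ell$-characters $\chi$ and $\nu^{1/2}$. Put $\tilde\alpha_i=\tilde\rho\,\theta^{2i-1}$.

We have $L(s,\tilde\rho\times\tilde\rho^\vee)=(1-q^{-ts})^{-1}$. Reducing the $\ell$-adic $\gamma$-factors therefore gives
$$\gamma(Y;\alpha_i,\chi)=\varepsilon'_i(Y),\qquad \gamma(Y;\alpha_i,\rho^\vee)=\varepsilon_i(Y)\,\frac{1-u^iY^t}{1-u^{1-i}Y^{-t}}.\tag{3}$$
Here $\varepsilon_i'$ and $\varepsilon_i$ are non-zero monomials. They are the reductions of the $\varepsilon$-factors of $\tilde\alpha_i\times\tilde\chi$ and $\tilde\alpha_i\times\tilde\rho^\vee$.

*Pairs.* Suppose that $i\not\equiv1-i\pmod o$, so that $u\neq1$. By (2) and (3), the pair $\{\alpha_i,\alpha_{1-i}\}$ contributes $1$ for $\beta=\chi$. For $\beta=\rho^\vee$ it also contributes $1$, unless it is $\{\alpha_0,\alpha_1\}$. That pair contributes $-1$, because the order of vanishing of $1-Y^t$ at $Y=1$ is a power of $\ell$, hence odd.

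*Fixed points.* Suppose that $\alpha_i$ is in the support and $2i\equiv1\pmod o$. This happens only in case (ii). By Theorem C and the oddness of $m$, the parameter of $\alpha_i$ is conjugate-orthogonal.

Since $u^{2i-1}=1$, we have $\theta^{2(2i-1)t}=1$, so $\tilde\alpha_i$ is $\sigma$-selfdual. By Lemma 4.3, its parameter is also conjugate-orthogonal. Tensor products of conjugate-orthogonal parameters are conjugate-orthogonal, so (F2) gives $\varepsilon_i(1)=\varepsilon'_i(1)=1$.

If $o>1$, then $u^i=u^{1-i}\ne1$, and the fraction in (3) has value $1$ at $Y=1$. If $o=1$, the fraction is $-Y^t$ and has value $-1$.

In all cases, multiplicativity gives $\gamma(1;\pi,\chi)=1$ and $\gamma(1;\pi,\rho^\vee)=-1$. Hence $\gamma(1;\pi,\tau_1)=-1$ and $\gamma(1;\pi,\tau_2)=1$. This contradicts Step 1. ∎

## 6. Cuspidal representations: proof of Theorem A(1)

By (F5), we may assume that $\pi$ is not supercuspidal. Then
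$$\phi=\phi_\pi=m\bigoplus_{\alpha\in\Omega}\alpha,$$
where $m$ is odd and $\Omega$ is one orbit of irreducible representations of $W_F$ under twisting by $\nu$.

**(b) ⇒ (a).** This is Corollary 4.2(1).

**(a) ⇒ (c).** By Theorem C, $\phi$ is conjugate-orthogonal. Since $\phi\nu\simeq\phi$, the representation $\phi\nu^{1/2}$ is $\sigma$-selfdual. If it is not conjugate-symplectic, it has a conjugate-orthogonal irreducible constituent $\phi_\rho$. Then $\rho$ is distinguished by (F5), and $\rho\nu^{1/2}$ lies in the supercuspidal support of $\pi$. This contradicts Proposition 5.1(ii).

**(c) ⇒ (b).** We use an Euler characteristic. Let $I$ be the inertia subgroup of $W_{F_0}$. For a finite-dimensional smooth $\overline{\mathbb F}_\ell$-representation $V$ of $W_{F_0}$, put
$$h(V)=[V:1]-[V:\nu_0],$$
where brackets denote Jordan–Hölder multiplicities. Then
$$h(V)=[V^I:1]-[V_I:\nu_0].\tag{4}$$
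Indeed, $H^1(I,V)=V_I\otimes\nu_0^{-1}$ and $H^2(I,V)=0$, so the right side is additive in exact sequences. The two sides agree on irreducible representations.

Let $\mathrm{As}^+$ denote tensor induction from $W_F$ to $W_{F_0}$, and put $\mathrm{As}^-=\mathrm{As}^+\otimes\omega$. An irreducible $\alpha$ has sign $\pm1$ if and only if $1$ is a quotient of $\mathrm{As}^\pm\alpha$. By duality, this holds if and only if $1$ is a subrepresentation of $\mathrm{As}^\pm\alpha$. Also $\mathrm{As}^\pm(\alpha\nu^{-1/2})=\mathrm{As}^\pm(\alpha)\,\nu_0^{-1}$. Since $W_{F_0}/I$ is cyclic, for $V=\mathrm{As}^\pm\alpha$ we obtain:

* $[V^I:1]>0$ if and only if $\alpha$ has sign $\pm1$;
* $[V_I:\nu_0]>0$ if and only if $\alpha\nu^{-1/2}$ has sign $\pm1$.

By (c) and the oddness of $m$, no $\alpha\in\Omega$ has sign $-1$, and no $\alpha\nu^{-1/2}$ has sign $+1$. So (4) gives
$$h(\mathrm{As}^+\alpha)\ge0\ge h(\mathrm{As}^-\alpha)\qquad(\alpha\in\Omega).$$

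The orbit $\Omega$ is stable under $*$. If $\alpha^*=\alpha\nu^c$, then replacing $\alpha$ by $\alpha\nu$ changes $c$ to $c-2$. So for some $\alpha\in\Omega$, one of $\alpha$ and $\alpha\nu^{-1/2}$ is $\sigma$-selfdual. For this $\alpha$, one of the two inequalities is strict.

The virtual representation $\mathrm{As}^+\phi-\mathrm{As}^-\phi$ is additive in $\phi$, because the cross terms are induced from $W_F$ and cancel. Hence
$$h(\mathrm{As}^+\phi)-h(\mathrm{As}^-\phi)>0.$$
On the other hand, $\mathrm{As}^+\phi\oplus\mathrm{As}^-\phi=\mathrm{Ind}_{W_F}^{W_{F_0}}(\phi\otimes\phi^\sigma)$. This is invariant under twisting by $\nu_0$, because $\phi\nu\simeq\phi$. So $h(\mathrm{As}^+\phi)+h(\mathrm{As}^-\phi)=0$, and therefore
$$h(\mathrm{As}^+\phi)>0.\tag{5}$$

Next, we claim that $h$ vanishes on the reduction of any *ramified* integral irreducible $\overline{\mathbb Q}_\ell$-representation $U$ of $W_{F_0}$. Let $I'$ be the kernel of $I\to\mathbb Z_\ell$. It is normal in $W_{F_0}$ and has pro-order prime to $\ell$.

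If $I'$ acts non-trivially, then $U^{I'}=0$, and the reduction has no unramified constituent. Otherwise $U$ is a representation of $\mathbb Z_\ell\rtimes\mathbb Z$. It is then induced from a character $\xi$ of some $\mathbb Z_\ell\rtimes f\mathbb Z$, with $\xi$ non-trivial on $\mathbb Z_\ell$. On $\mathbb Z_\ell$ we have $\xi^{q_0^f}=\xi$, so $q_0^f\equiv1\pmod\ell$. Thus $\nu_0$ is trivial modulo $\ell$ on the inducing subgroup, and the reduction of $U$ is invariant under twisting by $\nu_0$. This proves the claim.

Now let $\tilde\pi$ be any cuspidal lift of $\pi$. The representation $\mathrm{As}^+\phi_{\tilde\pi}$ is semisimple and integral, and its reduction has the same constituents as $\mathrm{As}^+\phi$. By (5) and the claim, it contains an unramified character $\eta_0$ with trivial reduction.

Extend $\eta_0$ to an unramified character $\eta$ of $F^\times$ with trivial reduction. Then $\mathrm{As}^+(\phi_{\tilde\pi}\eta^{-1})$ contains $1$. By (F2), $\tilde\pi\eta^{-1}$ is a distinguished lift of $\pi$. ∎

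## 7. Segments: proof of Theorem A(2)

Let $\rho$ be a $\sigma$-selfdual cuspidal representation of $G_d$, and put $\mu=\rho\nu^{1/2}$. There are two regimes.

* If $o(\rho)>1$, then $\rho$ is supercuspidal, $k<o(\rho)$, and $\mu$ is not $\sigma$-selfdual.
* If $o(\rho)=1$, then $\mu^*\simeq\mu$ and $\mu\nu^{1/2}\simeq\rho$.

### Odd $k$

If $\rho$ is distinguished, it has a distinguished lift $\tilde\rho$ by Theorem A(1). Then $\mathrm{St}_k(\tilde\rho)$ is distinguished by (F2). Its reduction $\mathrm{St}_k(\rho)$ is distinguished by Corollary 4.2(1).

Conversely, suppose that $\mathrm{St}_k(\rho)$ is distinguished. It is a quotient of $\rho\nu^{(1-k)/2}\times\dots\times\rho\nu^{(k-1)/2}$. The number of factors is odd, so (F6) shows that some $\rho\nu^i$ with $|2i|<k$ is distinguished. By (F1), $o(\rho)$ divides $2i$. So $i=0$ or $o(\rho)=1$. In both cases $\rho$ is distinguished.

### Even $k$: existence

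Assume that $\rho$ is not distinguished or that $\mu$ is distinguished.

Suppose that $o(\rho)>1$. Then $\rho$ is not distinguished, so $\phi_\rho$ is conjugate-symplectic. Apply (F5) to the twist of $\rho$ by a character of $F^\times$ extending $\omega$. This shows that $\rho$ has an $\omega$-distinguished lift $\tilde\rho$. Then $\mathrm{St}_k(\tilde\rho)$ is distinguished, and so is its reduction.

Suppose that $o(\rho)=1$. We claim that $\mu\times\mu$ carries a non-degenerate invariant form. If $\mu$ is distinguished, this follows from (ND) and Lemma 3.3.

Otherwise $\rho$ is not distinguished. By Corollary 4.2(2), $\mu\times\mu=\mu\times\mu^*$ is distinguished. Its only intermediate derivative is an extension of $\mu$ by $\mu$, and $\mu\nu^{1/2}\simeq\rho$ is not distinguished. So (ND) proves the claim.

By Lemma 3.3, $\mu^{\times k}$ carries a non-degenerate invariant form. By the remark after Lemma 3.2, this form is non-zero on the generic subrepresentation $\mathrm{St}_k(\rho)\subset\mu^{\times k}$.

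### Even $k$: non-existence

Assume that $\rho$ is distinguished and that $\mu$ is not.

First let $k=2$. If $o(\rho)>1$, then $o(\rho)>2$ and Proposition 5.1(i) applies.

Suppose that $o(\rho)=1$. The representation $\mathrm{St}_2(\rho)$ is both a subrepresentation and a quotient of $\mu\times\mu$, and it occurs with multiplicity one. So
$$\mu\times\mu=\mathrm{St}_2(\rho)\oplus\zeta$$
for some representation $\zeta$. No constituent of $\zeta$ is generic, so none is cuspidal. The only non-zero proper Jacquet module of $\mu\times\mu$ has length $2$. Hence $\zeta$ is irreducible.

Let $\tilde\rho$ be a distinguished lift of $\rho$. By Corollary 4.2(2), $\tilde\rho\nu^{1/2}\times\tilde\rho\nu^{-1/2}$ is distinguished. By (F2), its constituent $\mathrm{St}_2(\tilde\rho)$ is not. So its other constituent is distinguished. That constituent reduces to $\zeta$, so $\zeta$ is distinguished.

Since $\mu$ is not distinguished, (F6) gives $\dim\mathrm{Hom}_H(\mu\times\mu,1)\le1$. Hence $\mathrm{St}_2(\rho)$ is not distinguished.

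Now let $k\ge4$, and put $b=(k-1)/2$. Then $\mathrm{St}_k(\rho)$ is a quotient of $\rho\nu^{-b}\times L[1-b,b]$. The cuspidal factor $\rho\nu^{-b}$ is not distinguished: it is $\mu$ if $o(\rho)=1$, and otherwise it is not $\sigma$-selfdual.

In (F6), only the matrix with $n_{11}=0$ and $n_{12}=d$ can therefore contribute. The corresponding Jacquet module of the second factor is $\rho\nu^b\otimes\mathrm{St}_{k-2}(\rho)$. So if $\mathrm{St}_k(\rho)$ were distinguished, $\mathrm{St}_{k-2}(\rho)$ would be too. Induction on $k$ completes the proof. ∎

## 8. Generic representations: proof of Theorem A(3)

By the uniqueness of (1), $\pi$ is $\sigma$-selfdual exactly when the multiset of its factors is stable under $*$.

**Sufficiency.** Under the stated conditions, $\pi$ is a product of representations $\Delta\times\Delta^*$ and of distinguished factors. Each $\Delta\times\Delta^*$ is distinguished by Corollary 4.2(2).

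A product of distinguished representations is distinguished. Indeed, the form $\lambda$ in the proof of Lemma 3.3 is non-zero whenever $\lambda_1$ and $\lambda_2$ are, as one sees on functions supported in $QU_0$.

**Necessity.** Let $\pi$ be distinguished. It is $\sigma$-selfdual by (F1). Let $\Delta$ be a $\sigma$-selfdual factor of odd multiplicity.

By (F4), the segments of $\pi$ that contain the segment of $\Delta$ are nested. The largest of them is therefore stable under $*$. Write the corresponding factor as $\mathrm{St}_k(\rho)$, with $\rho$ $\sigma$-selfdual.

Order the factors so that $\Delta_1,\dots,\Delta_f$ are those whose segments lie in this largest segment. All other segments are disjoint from it. For $i\le f$, write $\Delta_i=L[a_i,b_i]$ with $[a_i,b_i]\subset[(1-k)/2,(k-1)/2]$. Arrange that $b_1\ge\dots\ge b_f$.

Apply (F6). It cuts each $\Delta_i$ into possibly empty pieces $\Delta_{ij}$, with $\Delta_{ji}\simeq\Delta_{ij}^*$ and every $\Delta_{ii}$ distinguished. By the disjointness of supports, $\Delta_{ij}$ is empty when $i\le f<j$. If $f=1$, then $\Delta=\Delta_{11}$ is distinguished, and we are done.

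If $f>1$, then $o(\rho)>1$ by (F4). The representations $\rho\nu^x$ in the largest segment are then pairwise distinct. So we may regard the pieces as intervals, with $*$ acting by $x\mapsto-x$. Each $[a_i,b_i]$ is cut from right to left into $\Delta_{i1},\dots,\Delta_{if}$, and $\Delta_{ji}=-\Delta_{ij}$.

We show that each row of $(\Delta_{ij})_{i,j\le f}$ has exactly one non-empty entry. This is the ordering argument of the complex case; compare [Ma, Gu].

Suppose that $\Delta_{1j}$ and $\Delta_{1j'}$ are non-empty, with $j<j'$. Then $\Delta_{j1}$ and $\Delta_{j'1}$ are the rightmost pieces of their rows. Hence
$$b_j=-\min\Delta_{1j}<-\min\Delta_{1j'}=b_{j'},$$
which contradicts the ordering. So row $1$ has a single non-empty entry $\Delta_{1j}=[a_1,b_1]$, and $\Delta_{j1}=[-b_1,-a_1]$.

The union of all the intervals is symmetric and has maximum $b_1$. No point of it lies to the left of $-b_1$, so row $j$ has no other non-empty entry. Delete rows and columns $1$ and $j$, and continue by induction.

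We obtain an involution $w$ of $\{1,\dots,f\}$ with $\Delta_{w(i)}\simeq\Delta_i^*$, such that $\Delta_i$ is distinguished whenever $w(i)=i$. The set $\{i:\Delta_i\simeq\Delta\}$ is stable under $w$ and has odd cardinality. It therefore contains a fixed point, and $\Delta$ is distinguished. ∎
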